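# Secant divisors and higher-order embeddings in Hurwitz–Brill–Noether theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cook-Powell, Jensen, E. Larson, H. Larson and Vogt determined when a general line bundle of given splitting type on a general degree $k$ cover of $\mathbb P^1$ is very ample. They conjectured a sufficient condition for $p$-very ampleness. We prove their conjecture in characteristic zero. More generally, we bound the dimension of the variety of divisors that fail to impose independent conditions, sharply whenever the splitting type has a negative part. We also give necessary and sufficient conditions for $p$-very ampleness for every $p\le k-2$.

## 1. Introduction

We work over $\mathbb C$ and write line bundles additively. Let $f\colon C\to\mathbb P^1$ be a cover of degree $k$ and genus $g$, and let $H=f^*\mathcal O(1)$. A line bundle $L$ has *type* $\vec e=(e_1\le\dots\le e_k)$ if $f_*L\cong\bigoplus\mathcal O(e_i)$. Put
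$$h=r+1=\sum_i\max(0,e_i+1),\qquad a=\#\{i:e_i\ge0\},\qquad u(\vec e)=\sum_{i<j}\max(0,e_j-e_i-1).$$
Thus $h=h^0(L)$.

A general cover carries a line bundle of type $\vec e$ if and only if $g\ge u(\vec e)$ [CPJ1, CPJ2, La]. In that case the space of pairs $(f,L)$ of type $\vec e$ has a unique irreducible component dominating the Hurwitz space [LLV, Theorem 1.2]. A *general $L$ of type $\vec e$* means a general point of this component.

An effective divisor $D$ is *independent* for $L$ if $h^0(L-D)=h^0(L)-\deg D$, and *dependent* otherwise. By Riemann–Roch, $D$ is dependent exactly when $h^0(K-L+D)>h^0(K-L)$. Let $V_n(L)\subset\operatorname{Sym}^nC$ be the variety of dependent divisors of degree $n$. The bundle $L$ is *$p$-very ample* if $V_{p+1}(L)=\emptyset$.

### Previous results

On a general curve, a general linear series of rank $r\ge3$ is very ample, by Eisenbud and Harris [EH]. Its variety $V_n$ is empty or has the expected dimension $2n-r-2$; see Farkas [F, Corollary 0.3], who credits this case to Coppens and Martens. Cela and Lian [CL] recently determined when a general curve carries a series with a secant plane of prescribed kind. These results do not apply to curves of small gonality.

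For general covers, the best results I know of are in [CJLLV]. For a general $L$ of type $\vec e$, that paper proves the following.

* $L$ is very ample if $a\ge3$ and $r\ge3$. It also gives exact criteria for $p=0$ and $p=1$.
* Divisors of degree $p+1$ contained in a fibre of $f$ are independent if $a\ge p+2$.
* $L$ is $p$-very ample if its $p+2$ largest parts are at least $p,p,p-1,\dots,1,0$. This requires $r+1\ge(p+1)(p+4)/2$.

Conjecture 8.3 of [CJLLV], restated in the 2026 survey [V], predicts that $a\ge p+2$ and $r\ge2p+1$ suffice for $p$-very ampleness.

### New results

In all three theorems, $g\ge u(\vec e)$ and $L$ is general of type $\vec e$. The first theorem is the conjecture.

**Theorem 1.** *If $a\ge p+2$ (that is, $e_{k-p-1}\ge0$) and $r\ge2p+1$, then $L$ is $p$-very ample.*

It is the case of the next theorem in which the bound is negative.

**Theorem 2.** *For every $n\ge1$,*
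$$\dim V_n(L)\le\max(2n-r-2,\ n-a),$$
*where a negative bound means that $V_n(L)$ is empty. If $e_1<0$, $n\le r+1$ and $V_n(L)\ne\emptyset$, then equality holds.*

**Theorem 3.** *Let $0\le p\le k-2$. Then $L$ is $p$-very ample if and only if one of the following holds:*

* (a) *$a\ge p+2$ and $r\ge2p+1$;*
* (b) *$\deg L\ge2g+p$;*
* (c) *$L\cong K_C$ and $g=2p+1$;*
* (d) *$p=k-2$, $r\ge2p+1$, and $L\cong K_C-jH$ for some $j\ge0$;*
* (e) *$p=0$ and $L\cong jH$ for some $j\ge0$.*

The sections of $f_*L$ span a subbundle of rank $a$, so any $a+1$ points of a fibre are dependent. Hence if $e_1<0$, then $L$ is not $p$-very ample for any $p\ge k-1$. So Theorem 3 settles every $p$ when $e_1<0$, and in particular when $L$ is special. The classification for $e_1\ge0$ and $p\ge k-1$ is not treated here. Unlike [CJLLV], we need characteristic zero.

### Method

We add the parts of $\vec e$ one at a time by attaching a copy of $\mathbb P^1$ at general points. This is the degeneration of [CJLLV] with its connecting lines contracted. We smooth the nodes at unrelated speeds, an idea taken from the generic edge lengths of tropical Brill–Noether theory [CDPR].

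A dependent divisor gives a rational section of $K-L$, and we study its limit. Either the limit contradicts a strengthened inductive hypothesis, or it forces the attaching points to satisfy too many conditions.

## 2. The inductive property and two lemmas

Suppose a curve is defined over a countable algebraically closed field $F\subset\mathbb C$. An $N$-tuple of its points is *generic over $F$* if it generates an extension of $F$ of transcendence degree $N$. Such a tuple lies in every nonempty open set defined over $F$.

For a tuple $y=(y_1,\dots,y_N)$ of *marked points* of $C$ and an effective divisor $D$, put
$$\nu_y(D)=\#\big(f(\operatorname{supp}D)\smallsetminus\{f(y_1),\dots,f(y_N)\}\big).$$

**Definition.** A line bundle $M$ is *$\alpha$-good* if, for all $N\ge0$ and $\mu_1,\dots,\mu_N\ge0$, the following holds for general $y\in C^N$ and $\Delta=\sum\mu_iy_i$.

> **(G)** If $D\ge0$, $\deg D<\alpha$ and $\deg D+\nu_y(D)+\deg\Delta\le h^0(M)$, then $D+\Delta$ is independent for $M$.

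The condition $\nu_y(D)\le\nu$ is closed, and symmetric powers are proper. So (G) is open in families of $(C,f,M,y)$ with $h^0(M)$ constant. In particular, for given $\mu$ it suffices to check (G) for one $y$, and it then holds for all generic $y$.

A marked point with $\mu_i=0$ whose fibre misses $D$ can be deleted. So only the finitely many $\mu$ with $N\le h^0(M)$ and $\sum\mu_i\le h^0(M)$ matter. Hence being $\alpha$-good is also open in families with $h^0(M)$ constant. On a rational curve, every line bundle is $\alpha$-good for every $\alpha$.

**Lemma 4.** *Let $M$ be $\alpha$-good, with $(C,f,M)$ defined over $F$. Let $y$ be generic over $F$, let $\Delta\ge0$ be supported on $y$, and let $D\ge0$ be such that $P=D+\Delta$ is dependent. Put*
$$\tau=\operatorname{trdeg}\big(F(y,D)/F(y)\big),\qquad \kappa=h^0(K-M+P)-h^0(K-M).$$
*Then*
$$\tau+\kappa-1\le\max\big(\deg P+\nu_y(D)-1-h^0(M),\ \deg D-\alpha\big).$$

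*Proof.* Write $\delta=\tau+\kappa-1$. Choose $\tau$ points of $D$ that are generic over $F(y)$. They lie in distinct unmarked fibres. Mark them, and move one copy of each from $D$ to $\Delta$.

Next remove $\kappa-1$ points from $P$, taking them from what is left of $D$ for as long as possible. Each removal lowers $\kappa$ by at most one, so the resulting divisor $D'+\Delta'$ is dependent. Writing $y'$ for the enlarged marking, we have
$$\deg D'=\max(0,\deg D-\delta),\qquad \deg(D'+\Delta')+\nu_{y'}(D')\le\deg P+\nu_y(D)-\delta.$$
If $\delta$ exceeds the first term of the maximum, the right side of the last inequality is at most $h^0(M)$. Then $D'\neq0$, since in characteristic zero a divisor of degree at most $h^0(M)$ supported at generic points is independent. Also $\deg D'\ge\alpha$ by (G). Hence $\delta\le\deg D-\alpha$. ∎

The next lemma holds for any linear system on any smooth curve.

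**Lemma 5.** *Let $b\ge1$ and $m\ge2b-1$. Let $W$ be a space of rational sections of a line bundle on $C$, defined over $F$, of dimension $m-1+b$. Let $p_1,\dots,p_m$ be distinct points at which $W$ is regular. Suppose the $m$ evaluation functionals on $W$ are linearly dependent, but any $m-1$ of them are independent. Then*
$$\operatorname{trdeg}\big(F(p_1,\dots,p_m)/F\big)\le m-b.$$

*Proof.* Let $E=F(p_1,\dots,p_m)$ have transcendence degree $d$, and suppose $d>m-b$. On an open set defined over $F$ and containing the $p_j$, trivialize the line bundle and choose an étale coordinate $x$. Write $x_j=x(p_j)$ and $w'=dw/dx$. After reordering, $x_1,\dots,x_d$ is a transcendence basis of $E/F$. Let $\partial_1,\dots,\partial_d$ be the dual derivations.

For $w\in W\otimes_FE$, let $w_i\in W\otimes_F E$ be obtained by applying $\partial_i$ to the coefficients of $w$ in an $F$-basis of $W$. The chain rule gives
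$$\partial_i\big(w^{(l)}(p_j)\big)=w_i^{(l)}(p_j)+w^{(l+1)}(p_j)\,\partial_ix_j.\tag{1}$$

Let $Z\subset W\otimes_F E$ be the subspace vanishing at all the $p_j$. It has dimension $b$. Since $m-d<b$, there is a nonzero $w\in Z$ with $w'(p_j)=0$ for all $j>d$. By (1), for $i\le d$ the section $w_i$ vanishes at every $p_j$ with $j\ne i$, and $w_i(p_i)=-w'(p_i)$. The linear relation among the evaluations has no zero coefficient, so $w_i(p_i)=0$ as well. Thus $w_i\in Z$.

Let $o_j$ be the order of vanishing of $w$ at $p_j$. By (1), for $i,j\le d$ the order of $w_i$ at $p_j$ is exactly $o_j-1$ if $j=i$, and at least $o_j$ otherwise. So $w,w_1,\dots,w_d$ are linearly independent, and $d+1\le b$. This contradicts $d\ge m-b+1\ge b$. ∎

## 3. Adding a sheet

Call $(C,f,L)$ a *Petri triple* if $f$ is simply branched and multiplication induces a surjection
$$H^1(\mathcal O_C)\to H^1(\mathbb P^1,\mathcal End\,f_*L).$$
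This map is the differential of $L\mapsto f_*L$. At a Petri triple, the space of pairs of the same type is therefore smooth over the Hurwitz space. So a Petri triple lies on the dominating component.

Fix $\vec e$ with $k\ge2$. Let $(C,f,L)$ be a Petri triple of degree $k-1$, genus $g'$ and type $\vec e\,'=(e_1,\dots,e_{k-1})$. We keep the notation $h$ for the invariant of $\vec e$. Put $A=L-e_kH$, and choose an integer
$$m\ge1+h^1(A)=1+u(\vec e)-u(\vec e\,').$$

Choose a space $U=H^0(K_C-A)\oplus U'$ of rational sections of $K_C-A$, of dimension $m-1$, such that every nonzero element of $U'$ has a pole of order greater than $h$. For example, let $U'$ be spanned by sections with distinct large pole orders at one point.

Let $F_0$ be a countable algebraically closed field of definition for these data. Choose $p_1,\dots,p_m\in C$ generic over $F_0$, and put $\Gamma=\sum p_j$ and $t_j=f(p_j)$.

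Any $m-1$ of the $p_j$ impose independent conditions on $U$. So the $m$ evaluations satisfy a linear relation with no zero coefficient. This relation holds on $H^0(K_C-A)$, so by Serre duality it is the principal part of a section $s\in H^0(A+\Gamma)$. Thus $s$, viewed as a rational section of $A$, has a simple pole at every $p_j$, and
$$\sum_{j=1}^m\operatorname{Res}_{p_j}(\varphi s)=0\qquad\text{for all }\varphi\in U.\tag{2}$$
Also $H^1(A+\Gamma)=0$.

**The nodal curve.** Let $S=\mathbb P^1$, and form $X=C\cup S$ by identifying $p_j\in C$ with $t_j\in S$. It has genus $g'+m-1$. Extend $f$ by the identity on $S$.

Glue $A+\Gamma$ and $\mathcal O_S$ to a line bundle $A_X$ so that $s$ and $1$ glue to a section $s_X$. Put $L_X=A_X+e_kH$. The section $s_X$ splits the pushforward of $0\to A\to A_X\to\mathcal O_S\to0$. Hence $f_*L_X=f_*L\oplus\mathcal O(e_k)$ has type $\vec e$.

**Lemma 6.** *The map $H^1(\mathcal O_X)\to H^1(\mathcal End\,f_*L_X)$ is surjective.*

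*Proof.* Since $e_k$ is the largest part, the target is $H^1(\mathcal End\,f_*L)\oplus H^1(A)$. The source is $H^1(\mathcal O_C(-\Gamma))$, because $\mathcal O_C(-\Gamma)$ is the ideal of $S$.

The first component is the composite of the surjections $H^1(\mathcal O_C(-\Gamma))\to H^1(\mathcal O_C)\to H^1(\mathcal End\,f_*L)$. It vanishes on the image of $H^0(\mathcal O_\Gamma)$. The second component is multiplication by $s$. It maps the image of $H^0(\mathcal O_\Gamma)$ onto $H^1(A)$, because $s$ identifies $\mathcal O_\Gamma$ with $(A+\Gamma)|_\Gamma$ and $H^1(A+\Gamma)=0$. ∎

**The smoothing.** Let $R=\mathbb C[[\pi]]$, and choose distinct primes $\ell_1,\dots,\ell_m>h$. Near its $j$th node, $X$ is the curve $xx'=0$ in $C\times S$, where $x=f-t_j$ on $C$ and $x'=t-t_j$ on $S$. The map to $\mathbb P^1$ is $t_j+x+x'$. Deform this neighbourhood to
$$xx'=\pi^{\ell_j},$$
keeping the same formula for the map.

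The map is étale on a punctured neighbourhood of the node. So modulo every power of $\pi$, these deformations glue uniquely to the trivial deformation of the smooth locus. Grothendieck's existence theorem gives a finite flat cover $f\colon\mathcal X\to\mathbb P^1_R$. Its geometric generic fibre $X_\eta$ is smooth, connected and simply branched. The new branch points are $t_j\pm2\pi^{\ell_j/2}$.

Lift $L_X$ order by order. At each order, the lifts of the line bundle form a torsor under $H^1(\mathcal O_X)$, and the lifts of its pushforward form a torsor under $H^1(\mathcal End\,f_*L_X)$. By Lemma 6 we can keep the pushforward constant. We obtain a line bundle $\mathcal L$ on $\mathcal X$ with $f_*\mathcal L\cong\bigoplus\mathcal O(e_i)$. By Lemma 6 and Nakayama's lemma, $(X_\eta,f,L_\eta)$ is a Petri triple of type $\vec e$.

## 4. Limits of dependent divisors

Keep the notation of §3, and assume $e_k\ge0$. Let $\Theta$ be an effective divisor on $C$, defined over $F_0$ and independent for $L$, such that $M=L-\Theta$ is $\alpha$-good. Then $H^0(K_C-M)=H^0(K_C-L)$.

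Let $y_1,\dots,y_N$ be points of $X$, each on $C$ or on $S$, such that $(p_1,\dots,p_m,y_1,\dots,y_N)$ is generic over $F_0$. Let $\Delta=\sum\mu_iy_i\ge0$, and write $\Delta=\Delta_C+\Delta_S$ according to the components. Put
$$c=e_k+1-\deg\Delta_S.$$
Extend the $y_i$ and the points of $\Theta$ to sections of $\mathcal X$, denoted by the same letters.

**Proposition 7.** *Assume that*
$$2c-1\le m\quad\text{or}\quad c=m=2.\tag{3}$$
*Let $D$ be an effective divisor of degree $w$ on $X_\eta$, put $\nu=\nu_y(D)$, and assume that*
$$w+\nu+\deg\Delta_C\le h^0(M)+c.\tag{4}$$
*Assume also one of the following:*

* (i) *$c\ge1$ and $w\le\alpha\le h^0(M)$;*
* (ii) *$c\le0$ and $w<\alpha$.*

*Then $D+\Delta+\Theta$ is independent for $L_\eta$.*

*Proof.* Suppose it is dependent. By (4), $\deg(D+\Delta+\Theta)\le h$. We replace $R$ by finite extensions as needed to make all relevant points rational, keeping the normalization $\operatorname{val}\pi=1$.

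The divisor $D$ specializes to a divisor $D_C$ on $C$ away from the nodes, a divisor $D_S$ on $S$ away from the nodes, and $n_j$ points at the $j$th node. Put
$$n=\deg D_S+\sum n_j=w-\deg D_C,\qquad J=\{j:n_j>0\}.$$
We will use the following observation twice.

> $(*)$ The specialization of $D$ lies over at most $\nu$ points of $\mathbb P^1$ other than the $f(y_i)$. The points $t_j$ with $j\in J$ are among them.

**The limit section.** Let $\mathcal N=\omega_{\mathcal X/R}-\mathcal L$. Then $\mathcal N|_C=K_C-L$ and $\deg\mathcal N|_S=m-2-e_k$.

On the generic fibre, the space of sections of $\mathcal N+D+\Delta+\Theta$ has dimension greater than $h^1(L_\eta)=h^0(K_C-L)$. The sections regular at the generic point of $C$ form a lattice in this space. The reduction of the lattice embeds in the rational sections of $K_C-L$. So we can choose such a section $\sigma$ with
$$\sigma_C:=\sigma|_C\notin H^0(K_C-L).$$

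Regard $\sigma$ as a rational section of $\mathcal N$. Let $v$ be its valuation along $S$. Let $\sigma_S\neq0$ be its restriction to $S$ after dividing by a scalar of valuation $v$. Put
$$\gamma_j=\operatorname{ord}_{p_j}\sigma_C,\qquad\beta_j=\operatorname{ord}_{t_j}\sigma_S,\qquad d_j=\max(0,-\gamma_j).$$
Let $P$ be the polar divisor of $\sigma_C$ as a rational section of $K_C-M$. Then $P$ is dependent for $M$, and
$$P\le D_C+\Delta_C+\sum d_jp_j.\tag{5}$$

For each $i$ define a point $y_i'\in C$ as follows. If $y_i\in C$, put $y_i'=y_i$. If $y_i\in S$, let $y_i'$ be a point of $C$ over $f(y_i)$, chosen in $\operatorname{supp}P$ if possible. The $y_i'$ and $p_j$ together are generic over $F_0$.

**Behaviour at a node.** Let $z_j$ be the number of zeros of $\sigma$, as a section of $\mathcal N+D+\Delta+\Theta$ on $X_\eta$, that specialize to the $j$th node. Denote their $x$-coordinates by $\xi$, and those of the $n_j$ points of $D$ by $\zeta$. All have valuation strictly between $0$ and $\ell_j$.

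The ring $R[[x,x']]/(xx'-\pi^{\ell_j})$ is normal. Its principal divisors supported on the special fibre are generated by the divisors of scalars and of $x$. So in a local trivialization,
$$\sigma=(\text{unit})\cdot x^{l}\,\frac{\prod(x-\xi)}{\prod(x-\zeta)}$$
for some $l\in\mathbb Z$. Restricting to the two branches gives $\gamma_j=l+z_j-n_j$ and $\beta_j=-l$. We obtain the usual slope formulas on an annulus:
$$\gamma_j+\beta_j=z_j-n_j,\tag{6}$$
$$v=-\beta_j\ell_j+\sum\operatorname{val}\xi-\sum\operatorname{val}\zeta=\gamma_j\ell_j-\sum(\ell_j-\operatorname{val}\xi)+\sum(\ell_j-\operatorname{val}\zeta).\tag{7}$$

### Case 1: $v<0$

By (7), $\beta_j\ge1-n_j$ for all $j$. Away from the nodes, the poles of $\sigma_S$ are bounded by $D_S+\Delta_S$. Hence
$$\sum\beta_j\le m-1-c+\deg D_S.\tag{8}$$
It follows that each $\beta_j\le n-c\le h$.

Call a node *clean* if $z_j=n_j=0$. At a clean node, $\beta_j\ell_j=-v$ with $1\le\beta_j\le h$. The $\ell_j$ are distinct primes greater than $h$, so at most one node is clean.

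We claim that
$$\beta_j\ge d_j+1-n_j-\epsilon_j,$$
where $\epsilon_j=1$ if $j\in J$ or the node is clean, and $\epsilon_j=0$ otherwise. If $d_j=0$, this follows from $\beta_j\ge1-n_j$. If $d_j>0$, then (6) gives $\beta_j=d_j+z_j-n_j$, and $z_j\ge1-\epsilon_j$.

Summing over $j$ and using (8) gives
$$\sum d_j\le n+|J|-c.\tag{9}$$
Under (i), this forces $n\ge1$, so $\deg D_C<\alpha$. Under (ii), $\deg D_C<\alpha$ by assumption.

Mark all the $y_i'$ and all the $p_j$ on $C$. By $(*)$, $D_C$ meets at most $\nu-|J|$ unmarked fibres. By (9) and (4),
$$\deg D_C+(\nu-|J|)+\deg\Delta_C+\sum d_j\le w+\nu+\deg\Delta_C-c\le h^0(M).$$
Since $M$ is $\alpha$-good, the right side of (5) is independent. This contradicts the dependence of $P$.

### Case 2: $v\ge0$

By (7), $d_j\le n_j$ for all $j$. If $v=0$, then (7) also gives $\beta_j\ge-n_j$. Together with (6), this gives $\beta_j\ge d_j-n_j$ when $v=0$.

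Define a divisor and a space of sections on $\mathbb P^1$ by
$$T=D_S+\Delta_S+\sum_{j\in J}(1+n_j-d_j)\,t_j,\qquad Q=H^0(\mathcal O(e_k)(-T)).$$
Put
$$c_0=e_k+1-\deg T=c-n-|J|+\sum d_j.$$
Then $c_0\le c-|J|$. Let $T'$ be the smallest effective divisor on $\mathbb P^1$ with $P\le f^*(T+T')$, and put
$$b=\min(c_0,\deg T').$$
We will show that the pair $(\sigma_C,T)$ depends on fewer than $b$ parameters, yet imposes $b$ conditions on the points $p_j$ with $j\notin J$.

**Step 1: a residue relation.** We claim that
$$\sum_{j\notin J}\operatorname{Res}_{p_j}(q\,\sigma_C\,s)=0\qquad\text{for all }q\in Q.\tag{10}$$
For $j\notin J$, the section $\sigma$ is regular near the $j$th node, by normality. So $q\,\sigma|_X\,s_X$ is a rational section of $\omega_X$ whose two residues at each such node sum to zero.

If $v>0$, its restriction to $S$ is zero. If $v=0$, its restriction to $S$ is a differential with poles only at the $t_j$ with $j\notin J$, by the choice of $T$ and the bound $\beta_j\ge d_j-n_j$. In both cases the residue theorem on $S$ gives (10).

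**Step 2: counting parameters.** Mark on $C$ the points $y_i'$ and the points $p_j$ with $j\in J$. Let $F_1$ be the algebraic closure of the field they generate over $F_0$.

Let $D_1$ be the part of $P$ supported away from the marked points, so $D_1\le D_C$. Let $\nu_1$ be the number of unmarked fibres that meet $D_1$. Let $\nu_2$ be the number of points of $\operatorname{supp}T$ whose fibres are unmarked and miss $D_1$. By $(*)$,
$$\nu_1+\nu_2+|J|\le\nu.\tag{11}$$

Let $\tau$ and $\kappa$ be as in Lemma 4 for the decomposition $P=D_1+(P-D_1)$, and put $\delta=\tau+\kappa-1+\nu_2\ge0$. The class of $\sigma_C$ is a point of the projective space of
$$H^0(K_C-M+P)/H^0(K_C-M),$$
which has dimension $\kappa-1$. Hence there is an algebraically closed field $F\supset F_1$ with $\operatorname{trdeg}(F/F_1)\le\delta$ over which $P$, $T$ and a section
$$\sigma_0\in\mathbb C^*\sigma_C+H^0(K_C-L)$$
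are all defined. We claim that
$$\delta<b.\tag{12}$$
Lemma 4 leaves two possibilities.

*First possibility: $\tau+\kappa-1\le\deg D_1-\alpha$.* Since $\deg D_1\le w$, hypothesis (i) must hold, with $\deg D_1=w=\alpha$. Then $D_1=D_C$, $n=0$, $T=\Delta_S$, $\delta=0$ and $c_0=c\ge1$.

Since $D_C=D_1$ contains no marked point, (5) shows that $y_i'\notin\operatorname{supp}P$ whenever $y_i\in S$. By the choice of the $y_i'$, the nonzero divisor $P$ misses the fibres over $T$. So $T'\ne0$, and (12) holds.

*Second possibility: $\delta\le\deg P+\nu_1+\nu_2-1-h^0(M)$.* By (5), (11) and (4),
$$\delta\le(w-n)+\deg\Delta_C+\sum d_j+\nu-|J|-1-h^0(M)\le c_0-1.$$
In particular $c\ge1$, so (i) holds and $w\le h^0(M)$. To obtain $\delta<\deg T'$, it therefore suffices to prove
$$\deg P+\nu_1+\nu_2\le w+\deg T'.$$
We check this over each $t\in\mathbb P^1$, distributing $w$ according to the specialization of $D$.

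* If $t=t_j$ with $j\in J$, use (5) and $d_j\le n_j$.
* If $t=f(y_i)$ with $y_i\in S$, then $P\le D_C$ over $t$.
* If $t=f(y_i)$ with $y_i\in C$, then $f$ is unramified at $y_i$. So the multiplicity of $P$ at $y_i$ is at most $\operatorname{mult}_t(T+T')=\operatorname{mult}_t(D_S+T')$. The rest of $P$ over $t$ is bounded by $D_C$.
* For any other $t$, we have $P\le D_C$ over $t$. The point $t$ contributes at most $1$ to $\nu_1+\nu_2$. If it contributes, then $\operatorname{mult}_t(D_S+T')=\operatorname{mult}_t(T+T')\ge1$.

This proves (12). In particular $b\ge1$.

**Step 3: counting conditions.** Put $m_0=m-|J|$. Since $1\le c_0\le c-|J|$, condition (3) gives $m_0\ge1$. The $m_0$ points $p_j$ with $j\notin J$ are generic over $F_1$.

Let $U_0\subset U$ be the subspace vanishing at the $p_j$ with $j\in J$. It is defined over $F_1$ and has dimension $m_0-1$. Any $m_0-1$ of the remaining $p_j$ impose independent conditions on it. It contains $Q\cdot H^0(K_C-L)$, because $T$ contains $t_j$ for each $j\in J$. By (2) and (10), the functional
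$$\varphi\mapsto\sum_{j\notin J}\operatorname{Res}_{p_j}(\varphi s)$$
therefore vanishes on $U_0+Q\sigma_0$. This space is regular at the $p_j$ with $j\notin J$.

For $q\in Q$, the poles of $q\sigma_0$ have order at most $h$. So if $q\sigma_0\in U$, then $q\sigma_0$ is holomorphic, by the choice of $U'$. Then $q$ vanishes on $T+T'$. Such $q$ form a subspace of codimension $b$ in $Q$. Hence there is a space $W$, defined over $F$, with
$$U_0\subset W\subset U_0+Q\sigma_0,\qquad\dim W=m_0-1+b.$$

We claim that the $p_j$ with $j\notin J$ have transcendence degree at most $m_0-b$ over $F$.

* If $2c-1\le m$, then $2b-1\le2(c-|J|)-1\le m_0$, and Lemma 5 applies. It also applies whenever $b=1$.
* The only other case is $b=c=m=2$ and $J=\emptyset$. Then $Q$ maps isomorphically to its values at $t_1,t_2$. The residue relation gives $\sigma_0(p_1)=\sigma_0(p_2)=0$, so both points are defined over $F$.

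Adding transcendence degrees gives $m_0\le\delta+(m_0-b)$. This contradicts (12). ∎

## 5. Proof of Theorems 1 and 2

Put
$$\bar h(\vec e)=\min\big(h,\ \max(a,2a-2)\big).$$
Then $a\le\bar h(\vec e)\le h$.

**Proposition 8.** *Let $g\ge u(\vec e)$, with $g=0$ if $k=1$. There are a Petri triple $(C,f,L)$ of genus $g$ and type $\vec e$, and an independent divisor $\Theta$ of degree $h-\bar h(\vec e)$, such that $L-\Theta$ is $a$-good.*

*Proof.* If $g=0$, then the parts of $\vec e$ differ by at most one. Take any simply branched rational cover, the line bundle of the appropriate degree, and any $\Theta$ of degree $h-\bar h(\vec e)$.

For $g>0$ we use induction on $k$. Take $(C,f,L,\Theta)$ for $\vec e\,'$ in genus $g'=u(\vec e\,')$, and apply §3 with $m=g-g'+1$. We have $m\ge2$. This is clear if $g'=0$. If $g'>0$, then $e_k-e_1\ge2$, so $u(\vec e)>g'$.

The algebraic closure of $\mathbb C((\pi))$ is isomorphic to $\mathbb C$, so it suffices to prove the assertion for $(X_\eta,f,L_\eta)$. If $e_k<0$, then $a=h=0$ and there is nothing more to prove. Assume $e_k\ge0$, and put
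$$c=\bar h(\vec e)-\bar h(\vec e\,').$$

If $e_k=0$, then $c=1$. If $e_k\ge1$, then passing from $\vec e\,'$ to $\vec e$ increases $h$ by $e_k+1$ and increases $\max(a,2a-2)$ by $1$ or $2$. So in all cases $1\le c\le e_k+1$.

**Suppose (3) holds.** Let $\Theta_S$ consist of $e_k+1-c$ points of $S$, generic over $F_0(p_1,\dots,p_m)$. Given $\mu_1,\dots,\mu_N$, choose further generic points $y_i$ on $C$. Apply Proposition 7(i) with
$$\Delta_C=\sum\mu_iy_i,\qquad\Delta_S=\Theta_S,\qquad\alpha=a-1\le\bar h(\vec e\,')=h^0(M).$$
Marking the points of $\Theta_S$ can only decrease $\nu_y(D)$. We conclude that $\Theta+\Theta_S$ is independent and that $L_\eta-\Theta-\Theta_S$, which has $\bar h(\vec e)$ sections, is $a$-good.

**Suppose (3) fails.** Since $m\ge2$, we have $c\ge3$. Then $\bar h(\vec e\,')=h^0(L)$, and $h^0(L)+c\le2a-2$. Let $z$ be the number of zero parts of $\vec e\,'$. Since $h^0(L)\ge2(a-1)-z$, we get $z\ge c$. Hence
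$$m\ge1+z(e_k-1)\ge1+c(c-2).$$
This is at least $2c-1$ when $c\ge4$. So $c=3$, $m=4$, and equality holds throughout. It follows that
$$\vec e=(0,0,0,1,\dots,1,2),\qquad k\ge4,\qquad g'=0,\qquad g=3.$$
Here $a=k$, $\bar h(\vec e)=h=2k-2$, $\Theta=0$ and $h^0(M)=2k-5$. We verify (G) for $L_\eta$, with $\deg D\le k-1$.

If all $\mu_i=0$, then $\deg(L_\eta-D)\ge k+1>2g-2$, so $D$ is independent.

Otherwise we may assume $\mu_1\ge1$. Place $y_1$ on $S$ and the other $y_i$ on $C$. The constant $c$ of Proposition 7 is now $3-\mu_1\le2$, so (3) holds. Since $C$ is rational, $M$ is $\alpha$-good for every $\alpha$. If $\mu_1\le2$, apply case (i) with $\alpha=k-1\le2k-5$. If $\mu_1\ge3$, apply case (ii) with $\alpha=k$. ∎

**Proof of Theorem 2.** Write $\bar h=\bar h(\vec e)$ and $\theta=h-\bar h$. The triple of Proposition 8 lies on the dominating component. By openness, for general $L$ and general $\Theta$ of degree $\theta$, the bundle $L-\Theta$ is $a$-good and has $\bar h$ sections.

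Suppose $V_n(L)$ has a component of dimension $\delta>\max(2n-1-h,\ n-a)$. Its preimage in $C^n$ dominates $C^\delta$ under some coordinate projection. So for general $x_1,\dots,x_\delta$, there is an effective $D$ of degree $w=n-\delta$ such that $D+\sum x_i$ is dependent. The assumption on $\delta$ says that
$$w<a,\qquad2w+\delta\le h.$$
In particular $2w\le\bar h$.

If $\delta<\theta$, add further general points until there are $\theta$ of them; the divisor remains dependent. Let $\Theta$ be the sum of the first $\theta$ points, and $\Delta$ the sum of the others. Then
$$\deg D+\nu_y(D)+\deg\Delta\le2w+\max(0,\delta-\theta)\le\bar h.$$
By (G), $D+\Delta$ is independent for $L-\Theta$. So $D+\Delta+\Theta$ is independent for $L$, a contradiction. This proves the upper bound.

Now suppose that $e_1<0$, $n\le h$ and $V_n(L)\neq\emptyset$. The variety $V_n(L)$ is the degeneracy locus of a map between bundles of ranks $h$ and $n$. So it has dimension at least $n-(h-n+1)=2n-r-2$.

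If $n\le a$, its dimension is trivially at least $n-a$. If $n>a$, take $a+1\le k$ points in a moving fibre and $n-a-1$ arbitrary points. These divisors form a family of dimension $n-a$ in $V_n(L)$. ∎

Theorem 1 is the case $n=p+1$, where its hypotheses make both terms of the maximum negative.

## 6. Proof of Theorem 3

Put $n=p+1\le k-1$.

### Sufficiency

Case (a) is Theorem 1, and cases (b) and (e) are clear. In case (c), $k\ge(g+3)/2$, so $C$ is a general curve of genus $2p+1$. It has no pencil of degree $p+1$, so $K_C$ is $p$-very ample.

Consider case (d). The type of $\mathcal O_C$ is $(x_1,\dots,x_{k-1},0)$, with $x_i<0$ and $\sum(-x_i-1)=g$. On a general cover every type satisfies $u\le g$, so the $x_i$ differ by at most one.

The parts of $L=K_C-jH$ are $-j-2$ and the numbers $-x_i-j-2$. Since $h^0(L)>0$, the latter are all at least $-1$. Hence
$$h^0(jH)=h^1(L)=j+1,\qquad h=g-j(k-1).$$

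Suppose a divisor $D$ of degree $k-1$ is dependent, so that $h^0(D+jH)\ge j+2$. Let $\vec d$ be the type of $\mathcal O(D)$. Then $\sum d_i=-g$. Also $d_k=0$, since $D$ is effective of degree less than $k$. It follows that $d_{k-1}\ge-j$. Therefore
$$
\begin{aligned}
u(\vec d)&\ge\sum_{i<k}(-d_i-1)+\sum_{i<k-1}(d_{k-1}-d_i-1)\\
&=2g+(k-1)d_{k-1}-2k+3\ \ge\ g+h-(2k-3).
\end{aligned}
$$
Since $h\ge2k-2$, this exceeds $g$, which is impossible on a general cover.

### Necessity

Let $L$ be $p$-very ample. If $g=0$, then (b) holds, so assume $g>0$. Since $n$ points of a fibre are independent, $a\ge n$.

**Suppose $h\ge2n$.** If $a>n$, then (a) holds. If $a=n$, we use the following consequence of [CJLLV, Theorem 7.2].

> Let $g>0$ and $1\le a\le k-1$. If the general $L$ of type $\vec e$ is $(a-1)$-very ample, then $g=u(\vec e)$. Moreover, either $a=1$ and $e_{k-1}-e_1\le1$, or $a=k-1$ and $e_k-e_2\le1$.

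In the first case, $L-e_kH$ has $h^0=1$ and $h^1=g$. So it is trivial, and (e) holds.

In the second case, $L-(e_1+2)H$ has $h^0=g$ and $h^1=1$, so it is $K_C$. If $e_1\le-2$, then (d) holds. If $e_1=-1$, then $\deg L=2g-2+k=2g+p$, and (b) holds.

**Suppose $h\le2n-1$.** Put $q=h+1-n$, so $1\le q\le n$, and put $i=h^1(L)$. Subtracting $n-q$ points from $L$ gives a $(q-1)$-very ample bundle $L'$ with $h^0(L')=2q-1$ and $h^1(L')=i$.

The tautological rank $q$ bundle $E_{L'}$ on $\operatorname{Sym}^qC$ is then a quotient of a trivial bundle, with kernel of rank $q-1$. So the degree $q$ part of $c(E_{L'})^{-1}$ vanishes. In terms of the standard classes $x$ and $\theta$ on $\operatorname{Sym}^qC$, we have by [ACGH, Chapter VIII, §2]
$$c(E_{L'})^{-1}=(1-x)^{\chi(L')-q}\,e^{-\theta/(1-x)},\qquad x^{q-j}\,\frac{\theta^j}{j!}=\binom gj.$$
Here $\chi(L')=2q-1-i$, and the coefficient of $x^l$ in $(1-x)^{l-1-i}$ is $\binom il$. Hence
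$$\sum_l(-1)^lB_l=0,\qquad\text{where }B_l=\binom il\binom g{q-l}.\tag{13}$$

If $i=0$, then (13) says $g<q$. So $\deg L=h+g-1\ge2g+p$, and (b) holds.

If $i\ge1$, count in $u(\vec e)$ only the pairs formed by a part $\le-2$ and a part $\ge0$. This gives
$$g\ge u(\vec e)\ge(h-a)+ai\ge h+n(i-1)=ni+q-1.$$
So $B_l>0$ for $0\le l\le\min(i,q)$. In this range,
$$\frac{B_{l+1}}{B_l}=\frac{(i-l)(q-l)}{(l+1)(g-q+l+1)}\le1,$$
with strict inequality for $l\ge1$.

Grouping the terms of (13) in consecutive pairs shows that $B_0=B_1$ and $\min(i,q)=1$. The equality $B_0=B_1$ forces $q=n$ and $g=ni+n-1$. There are two cases.

* If $n=1$, then $L$ is basepoint free with one section. So it is trivial, and (e) holds.
* If $i=1$, then $h=g=2n-1$. So $L\cong K_C$, and (c) holds. ∎

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[CDPR] F. Cools, J. Draisma, S. Payne, E. Robeva, *A tropical proof of the Brill–Noether theorem*, Adv. Math. 230 (2012), 759–776.

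[CJLLV] K. Cook-Powell, D. Jensen, E. Larson, H. Larson, I. Vogt, *The embedding theorem in Hurwitz–Brill–Noether theory*, arXiv:2303.15189. Numbering follows the arXiv version.

[CL] A. Cela, C. Lian, *Brill–Noether existence with secants*, arXiv:2609.26713.

[CPJ1] K. Cook-Powell, D. Jensen, *Components of Brill–Noether loci for curves with fixed gonality*, Michigan Math. J. 71 (2022), 19–45.

[CPJ2] K. Cook-Powell, D. Jensen, *Tropical methods in Hurwitz–Brill–Noether theory*, Adv. Math. 398 (2022), 108199.

[EH] D. Eisenbud, J. Harris, *Divisors on general curves and cuspidal rational curves*, Invent. Math. 74 (1983), 371–418.

[F] G. Farkas, *Higher ramification and varieties of secant divisors on the generic curve*, J. London Math. Soc. 78 (2008), 418–440.

[La] H. Larson, *A refined Brill–Noether theory over Hurwitz spaces*, Invent. Math. 224 (2021), 767–790.

[LLV] E. Larson, H. Larson, I. Vogt, *Global Brill–Noether theory over the Hurwitz space*, Geom. Topol. 29 (2025), 193–257.

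[V] I. Vogt, *Recent advances in Brill–Noether theory and the geometry of Brill–Noether curves*, arXiv:2602.03660.
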